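\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fnb}{\overline{\mathfrak{n}}}
\newcommand{\so}{\mathfrak{so}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Vol}{Vol}
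\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\diam}{diam}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{A short proof of the meromorphic continuation of\\
Ruelle and Selberg zeta functions for non-unitary twists}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent\textbf{Abstract}. Let $\chi$ be any finite dimensional
representation of the fundamental group of a compact hyperbolic manifold of odd
dimension. We give a short proof of Spilioti's theorem that the Selberg and
Ruelle zeta functions twisted by $\chi$ extend meromorphically to $\C$,
including the spectral description of the zeros and poles of the Selberg zeta
function. The proof rests on the wave equation and Euclidean Fourier analysis.
It needs no Plancherel measure, principal series characters, heat kernels or
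Dirac operators.

\medskip
\noindent\textit{Keywords}: Selberg zeta function, Ruelle zeta function,
non-unitary twist, Huygens' principle.

\section{Introduction}

The periodic orbits of the geodesic flow of a compact hyperbolic manifold can be
assembled into two Euler products, the zeta functions of Selberg and of Ruelle.
These products converge only far to the right in the complex plane. We are
concerned with their continuation to the rest of the plane, and with the
relation of the resulting zeros and poles to the spectrum of an elliptic
operator.

Fix $d=2n+1\geq3$. Let $G$ be $\SO^0(d,1)$ or $\Spin(d,1)$, with Iwasawa
decomposition $G=ANK$, and write $M$ for the centralizer of $A$ in $K$. A
discrete, cocompact, torsion-free subgroup $\Gamma\subset G$ gives a hyperbolic
manifold $X=\Gamma\backslash G/K$. Each $\gamma\neq e$ in $\Gamma$ is conjugate
in $G$ to a product $m_\gamma a_\gamma\in MA$, where $a_\gamma$ is the
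translation by the length $l(\gamma)$ of the corresponding closed geodesic. It
is the $n_\Gamma(\gamma)$-th power of a prime element, that is, of an element
which is not a proper power.

Let $\sigma\in\widehat M$, and let $\chi\colon\Gamma\to\GL(V_\chi)$ be a finite
dimensional complex representation, not assumed unitary. For large $\Re s$ put
\begin{align*}
Z(s;\sigma,\chi)&=\prod_{[\gamma]\text{ prime}}\ \prod_{k=0}^\infty
\det\Big(\Id-\chi(\gamma)\otimes\sigma(m_\gamma)\otimes
S^k\big(\Ad(m_\gamma a_\gamma)_{\fnb}\big)\,e^{-(s+n)l(\gamma)}\Big),\\
R(s;\sigma,\chi)&=\prod_{[\gamma]\text{ prime}}
\det\big(\Id-\chi(\gamma)\otimes\sigma(m_\gamma)\,e^{-sl(\gamma)}\big).
\end{align*}
Here $[\gamma]$ is the $\Gamma$-conjugacy class of $\gamma$, and $\fnb$ is the
negative root space.

There are two established approaches to these functions. The dynamical one, due
to Fried \cite{Fr} in this setting and developed for Anosov flows in
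\cite{GLP,DZ}, gives a continuation, but does not by itself identify the
singularities with eigenvalues of an elliptic operator. The other one is the
trace formula of Selberg \cite{Se}. With it, Bunke and Olbrich \cite{BO1,BO2}
determined the singularities for unitary $\chi$. M\"uller \cite{Mu1} extended the
trace formula to arbitrary $\chi$, and Spilioti \cite{Sp1} deduced the theorems
below. Her proof uses heat kernels in Harish-Chandra's Schwartz space, the
Plancherel formula, Fourier inversion for orbital integrals and a generalized
resolvent identity. Representations $\sigma$ that are not Weyl invariant are
treated in the sequel \cite{Sp2} by means of twisted Dirac operators. Fedosova
\cite{Fe} allows orbifolds, and Shen \cite{Sh} allows higher rank, relying on
Bismut's formula for orbital integrals. A recent survey is \cite{Sp3}.

To state the results, let $w$ be the non-trivial element of the restricted Weyl
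group. Put $\sigma^+=\sigma$ if $w\sigma=\sigma$, and
$\sigma^+=\sigma\oplus w\sigma$ otherwise. There are unique integers
$m_\tau(\sigma)$, almost all zero, with
\begin{equation}\label{lift}
\sigma^+=\sum_{\tau\in\widehat K}m_\tau(\sigma)\,\tau|_M .
\end{equation}
The operator $A^\sharp_\chi(\sigma)$ of \cite{Sp1} is a direct sum of shifted
twisted Bochner-Laplace operators, one for each $\tau$ with
$m_\tau(\sigma)\neq0$; see Section 4. Let $t_k$ run through its distinct
eigenvalues, and let $m(t_k)$ be the algebraic multiplicity, the summand
belonging to $\tau$ being counted $m_\tau(\sigma)$ times. Set $m(t)=0$ if $t$ is
not an eigenvalue. Finally, put
\[
L(\gamma;\sigma)=\frac{\tr\chi(\gamma)\,\tr\sigma(m_\gamma)\,e^{-nl(\gamma)}}
{\det\big(\Id-\Ad(m_\gamma a_\gamma)_{\fnb}\big)} .
\]
The trace formula that we use has no identity term.

\begin{thm}\label{T1}
For every $\psi\in C_c^\infty(0,\infty)$,
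\[
\sum_k m(t_k)\int_0^\infty 2\cos(r\sqrt{t_k})\,\psi(r)\,dr
=\sum_{[\gamma]\neq e}\frac{l(\gamma)}{n_\Gamma(\gamma)}\,
L(\gamma;\sigma^+)\,\psi(l(\gamma)).
\]
\end{thm}

The next two statements are the main theorems of \cite{Sp1}.

\begin{thm}\label{T2}
For every $\sigma\in\widehat M$, the function $Z(s;\sigma,\chi)$ extends
meromorphically to $\C$. If $w\sigma=\sigma$, it has order $m(t_k)$ at each of
the points $\pm i\sqrt{t_k}$ with $t_k\neq0$, order $2m(0)$ at $0$, and no other
zeros or poles. If $w\sigma\neq\sigma$, the same description holds for
$Z(s;\sigma,\chi)Z(s;w\sigma,\chi)$.
\end{thm}

\begin{thm}\label{T3}
For every $\sigma\in\widehat M$, the function $R(s;\sigma,\chi)$ extends
meromorphically to $\C$.
\end{thm}

Theorem \ref{T2} makes explicit two points that are implicit in \cite{Sp1}.
First, multiplicities carry the signs $m_\tau(\sigma)$, as do the traces in
\cite[Section 5]{Sp1}; a negative order means a pole. Second, restrictions from
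$K$ are $w$-invariant, so for $w\sigma\neq\sigma$ the operator belongs to
$\sigma\oplus w\sigma$, as in \cite{Sp2}. Proposition \ref{sep}, which is not
needed for the three theorems, gives the orders of each factor in that case.

The closest earlier argument is that of Bunke and Olbrich \cite{BO1}. From it,
and from \cite{Mu1}, we take the use of the wave equation. The evaluation of the
hyperbolic terms on plane waves is also theirs, and goes back to Selberg. The
proof becomes shorter at three places.
\begin{enumerate}
\item The identity term is never computed. In \cite{Sp1} it comes from the
Plancherel measure, and in \cite{BO1} from Hadamard expansions and the spectrum
of the dual sphere. We only need its vanishing, which follows from a Fourier
transform on the Lie algebra (Lemma \ref{huy}). This lemma is a weak form of
Harish-Chandra's limit formula, and the idea of using the Fourier transform on
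the Lie algebra for such a purpose is his \cite{HC}.
\item Inserting a cut-off exponential in Theorem \ref{T1} gives a partial
fraction expansion of $Z'/Z$ that converges in the whole plane. No resolvent has
to be regularized.
\item Since $\chi$ is arbitrary, it may be tensored with a finite dimensional
representation of $G$. This reduces the continuation for all $\sigma$ to that
for the trivial $\sigma$, and replaces the Dirac operators. Factoring a zeta
function by restricting a representation of $G$ to $MA$ is familiar from
\cite{Wo,Mu2}. I have not seen the factorization used in the present direction.
\end{enumerate}

Section 2 fixes notation, and Section 3 deals with the convergence of the Euler
products. Section 4 treats the operator and its wave equation. We prove
Theorem \ref{T1} in Section 5, and Theorems \ref{T2} and \ref{T3} in Section 6.

\section{Preliminaries}

We regard $\fg=\so(d,1)$ as an algebra of matrices, with the invariant form
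$B(\xi,\xi')=\frac12\tr(\xi\xi')$. It decomposes as
$\fnb\oplus\fm\oplus\fa\oplus\fn$, where $\fm=\so(2n)$ and $\fn\cong\R^{2n}$ is
abelian. Let $H\in\fa$ act by $1$ on $\fn$, and put $a_r=\exp(rH)$, so that
$a_\gamma=a_{l(\gamma)}$. In the coordinates $g=a_r\exp(U)k$, $U\in\fn$, Haar
measure is $dg=dr\,dU\,dk$, with $K$ of volume $1$.

Put $\fl=\fm\oplus\fa$ and $\fq=\fl\oplus\fn$. Then $\fq$ is the
$B$-orthogonal space of $\fn$. It is also the stabilizer of a null line in
$\R^{d,1}$, and $K/M$ is the set of all null lines. In a suitable basis, the
element $Y_\fm+rH+U\in\fq$ is block triangular, with diagonal blocks $r$,
$Y_\fm\in\so(2n)$ and $-r$.

If $E_j$ and $F_j$ are dual bases of $\fn$ and $\fnb$, then
$\sum[E_j,F_j]=2nH$. The Casimir elements of $G$ and $M$ are therefore related by
\begin{equation}\label{cas}
\Omega=(H-n)^2+\Omega_M-n^2+2\sum_jE_jF_j .
\end{equation}
For $\sigma\in\widehat M$, let $c(\sigma)$ be the scalar
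$\sigma(\Omega_M)-n^2$. We have $c(w\sigma)=c(\sigma)$.

We use the theorem of the highest weight \cite[Chapter V]{Kn}. The highest
weight $(\nu_1,\dots,\nu_n)$ of $\sigma$ satisfies
$\nu_1\geq\dots\geq\nu_{n-1}\geq|\nu_n|$, and $w$ changes the sign of $\nu_n$.
The groups $K$ and $M$ share a maximal torus, and the Weyl group of $K$ is
generated by that of $M$ and this sign change. Restriction thus identifies the
virtual representations of $K$ with the $w$-invariant ones of $M$, which gives
\eqref{lift}.

\begin{lem}\label{top}
For each $\sigma\in\widehat M$ there are a finite dimensional representation $W$
of $G$, a number $b\geq1$, and finitely many $\sigma_j\in\widehat M$ and integers
$k_j\geq1$, such that
\[
\tr W(ma_r)=e^{br}\Big(\tr\sigma(m)+\sum_je^{-k_jr}\tr\sigma_j(m)\Big),
\qquad m\in M,\ r\in\R .
\]
\end{lem}

\begin{proof}
Put $b=|\nu_1|+1$. Then $(b,\nu_1,\dots,\nu_n)$, the first entry being the value
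on $H$, is the highest weight of an irreducible representation $W$ of $G$. The
highest weight vector generates under $M$ a copy of $\sigma$, on which $H$ acts
by $b$. This copy generates $W$ under $\fnb$, and $\fnb$ lowers the eigenvalues
of $H$ by $1$.
\end{proof}

\section{The twisted zeta functions}

The definitions of $Z$, $R$ and $L$ make sense for every finite dimensional
unitary representation $\sigma$ of $M$, and direct sums give products of zeta
functions. Let $l_{\min}>0$ be the length of a shortest closed geodesic.

\begin{lem}\label{conv}
There is a constant $c_\chi$, independent of $\sigma$, such that both Euler
products converge absolutely and locally uniformly for $\Re s>c_\chi$. In this
half-plane,
\begin{align}
\log Z(s;\sigma,\chi)&=-\sum_{[\gamma]\neq e}
\frac{L(\gamma;\sigma)}{n_\Gamma(\gamma)}\,e^{-sl(\gamma)},\label{logZ}\\
\log R(s;\sigma,\chi)&=-\sum_{[\gamma]\neq e}
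\frac{\tr\chi(\gamma)\tr\sigma(m_\gamma)}{n_\Gamma(\gamma)}\,e^{-sl(\gamma)}.
\label{logR}
\end{align}
\end{lem}

\begin{proof}
Each class $[\gamma]\neq e$ contains an element that moves $eK$ by at most
$l(\gamma)+2\diam X$. Word length in $\Gamma$ is comparable to displacement (the
\v{S}varc--Milnor lemma), so this element has word length $O(l(\gamma))$. Hence,
for some $C$, at most $e^{Cr}$ classes have $l(\gamma)\leq r$, and the
eigenvalues of $\chi(\gamma)$ have modulus at most $e^{Cl(\gamma)}$. Those of
$\sigma(m_\gamma)$ have modulus $1$, and those of
$Q=\Ad(m_\gamma a_\gamma)_{\fnb}$ have modulus
$e^{-l(\gamma)}\leq e^{-l_{\min}}$. For $\Re s>2C+1$ we may therefore expand each
logarithm in its power series, rearrange, and use
$\sum_k\tr S^k(Q)=\det(\Id-Q)^{-1}$.
\end{proof}

\section{The twisted Bochner-Laplace operator and its wave equation}

Fix $\sigma\in\widehat M$. For $\tau\in\widehat K$, let $C^\infty(G;\tau)$ be the
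space of smooth maps $u\colon G\to V_\tau$ with $u(gk)=\tau(k)^{-1}u(g)$. These
are the sections of a homogeneous Hermitian bundle over $G/K$. On them, $-\Omega$
differs by a constant from the Bochner-Laplace operator of the canonical
connection. Put
\[
P_\tau=-\Omega+c(\sigma).
\]
The elements of $C^\infty(G;\tau)\otimes V_\chi$ with
$u(\gamma g)=\chi(\gamma)u(g)$ are the sections of a bundle
$E_\tau\otimes E_\chi$ over $X$. Let $P_{\tau,\chi}$ be the restriction of
$P_\tau\otimes\Id$ to them, and let $V_\tau(t)$ be its generalized eigenspace for
$t\in\C$. By definition,
\[
A^\sharp_\chi(\sigma)=\bigoplus_{m_\tau(\sigma)\neq0}P_{\tau,\chi},
\qquad m(t)=\sum_\tau m_\tau(\sigma)\dim V_\tau(t).
\]

Besides standard elliptic theory \cite{Shu}, we use the following two facts.
\begin{itemize}
\item \emph{Lidskii's theorem} \cite[Chapter 3]{Si}. The eigenvalues of a trace
class operator, repeated according to algebraic multiplicity, are absolutely
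summable, and their sum is the trace.
\item \emph{Finite propagation speed} \cite{Ch,CGT}. The operator $P_\tau$ is
essentially self-adjoint on compactly supported sections over $G/K$. For each
$u\in C^\infty(G;\tau)$, the problem $(\partial_r^2+P_\tau)u_r=0$, $u_0=u$,
$\partial_ru_r|_{r=0}=0$ has a unique smooth solution. Its value at a point
depends only on $u$ within distance $|r|$ of that point. If $u$ has compact
support, then $u_r=\cos(r\sqrt{P_\tau})u$.
\end{itemize}

\begin{lem}\label{spec}
The spectrum of $P_{\tau,\chi}$ is discrete, $\Im\sqrt t$ is bounded on it, and
\[
\sum_t\dim V_\tau(t)\,(1+|t|)^{-d}<\infty .
\]
If $T$ is an operator on $E_\tau\otimes E_\chi$ with smooth kernel that commutes
with $P_{\tau,\chi}$, then $\Tr T=\sum_t\tr(T|_{V_\tau(t)})$, and the sum
converges absolutely.
\end{lem}

\begin{proof}
Choose a Hermitian metric and a metric connection $\nabla$ on
$E_\tau\otimes E_\chi$. Then $P=P_{\tau,\chi}$ differs from $\nabla^*\nabla$ by
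an operator of order at most one. Suppose that $Pu=\lambda^2u$ with $\|u\|=1$ and
$\Re\lambda\geq0$, and put $x=\|\nabla u\|$. Pairing with $u$ gives
\[
|\lambda-x|\,|\lambda+x|\leq C(1+x)\leq C(1+|\lambda+x|).
\]
Since $|\lambda-x|\leq|\lambda+x|$, it follows that
$|\Im\lambda|\leq|\lambda-x|\leq\max(1,2C)$.

For large $C'>0$, the elliptic operator $P+C'$ is thus injective and of index
zero, hence invertible. The operator $(P+C')^{-d}$ maps $L^2$ to the Sobolev
space $H^{2d}$, so it is of trace class. This gives the discreteness and the
summability.

The operator $T$ is of trace class and preserves every $V_\tau(t)$. Its
generalized eigenspace for a non-zero eigenvalue is finite dimensional, consists
of smooth sections, and is $P$-invariant. It is therefore the direct sum of its
intersections with the $V_\tau(t)$. Now apply Lidskii's theorem.
\end{proof}

For an even function $\varphi\in C_c^\infty(\R)$, consider the entire function
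\[
h(t)=\int_\R\varphi(r)\cos(r\sqrt t)\,dr,\qquad\text{so that}\qquad
h(\lambda^2)=\int_\R\varphi(r)e^{i\lambda r}\,dr .
\]

\begin{lem}\label{wave}
There is $F_\tau\in C_c^\infty(G,\End V_\tau)$, with
$F_\tau(kgk')=\tau(k)F_\tau(g)\tau(k')$ for $k,k'\in K$, such that the operator
\[
T_\tau u(g)=\int_GF_\tau(x)u(gx)\,dx,\qquad u\in C^\infty(G;\tau),
\]
commutes with $P_\tau$ and equals $h(P_\tau)$ on every finite dimensional
$P_\tau$-invariant subspace.
\end{lem}

\begin{proof}
Define $T_\tau u=\int\varphi(r)u_r\,dr$. By uniqueness for the wave equation,
$T_\tau$ commutes with $P_\tau$ and with left translations. For the same reason,
on a finite dimensional invariant subspace $u_r$ is given by the power series of
$\cos(r\sqrt{P_\tau})$, so that $T_\tau=h(P_\tau)$ there.

On compactly supported sections, $T_\tau=h(P_\tau)$ in the sense of the spectral
theorem. As $P_\tau$ is bounded below and $h(t)$ decays rapidly for
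$t\to+\infty$, all the operators $P_\tau^iT_\tau P_\tau^j$ are bounded on $L^2$.
By elliptic regularity, $T_\tau$ has a smooth kernel. This kernel is
$G$-invariant and is supported within bounded distance of the diagonal, so it has
the stated form.
\end{proof}

\section{The trace formula}

With $\varphi$ and $F_\tau$ as above, put
\[
f=\sum_\tau m_\tau(\sigma)\tr F_\tau\in C_c^\infty(G).
\]
This function is invariant under conjugation by $K$. All that we need to know
about it is its integral over the cosets of $N$.

\begin{lem}\label{abel}
For $m\in M$ and $r\in\R$,
\[
e^{nr}\int_\fn f(ma_r\exp U)\,dU=\varphi(r)\tr\sigma^+(m).
\]
\end{lem}

\begin{proof}
Let $v\in V_\tau$ lie in the isotypic component of $\sigma'\in\widehat M$, and
let $\lambda\in\R$. Consider the plane wave
\begin{equation}\label{plane}
u(\exp(U)a_rk)=e^{(n+i\lambda)r}\tau(k)^{-1}v .
\end{equation}
It is left $N$-invariant, so $E_jF_ju$ vanishes on $A$. Then \eqref{cas} gives
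$P_\tau u=(\lambda^2+c(\sigma)-c(\sigma'))u$ on $A$, hence on $G=NAK$. Put
$\mathcal F_\tau(r)=e^{nr}\int_\fn F_\tau(a_r\exp U)\,dU$. Evaluating $T_\tau u$
at $e$ and using Lemma \ref{wave}, we get
\[
\int_\R e^{i\lambda r}\mathcal F_\tau(r)v\,dr
=h\big(\lambda^2+c(\sigma)-c(\sigma')\big)v .
\]
By Fourier inversion, $\mathcal F_\tau(r)$ acts on the $\sigma'$-isotypic
component by a scalar $\varphi_{\sigma'}(r)$ which does not depend on $\tau$, and
$\varphi_\sigma=\varphi_{w\sigma}=\varphi$. The left side in the lemma is
\[
\sum_\tau m_\tau(\sigma)\tr\big(\tau(m)\mathcal F_\tau(r)\big)
=\sum_{\sigma'}\Big(\sum_\tau m_\tau(\sigma)[\tau|_M:\sigma']\Big)
\varphi_{\sigma'}(r)\tr\sigma'(m).
\]
By \eqref{lift}, only the constituents of $\sigma^+$ survive, each with
coefficient $1$.
\end{proof}

The next lemma plays the role of Huygens' principle. It is false in even
dimensions.

\begin{lem}\label{huy}
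Let $f\in C_c^\infty(G)$ be invariant under conjugation by $K$. If
$\int_\fn f(y\exp U)\,dU=0$ for all $y\in MA$ near $e$, then $f(e)=0$.
\end{lem}

\begin{proof}
\emph{Step 1: almost every $\xi\in\fg$ preserves exactly two null lines.} The
matrix $\xi$ is the product of $\operatorname{diag}(1,\dots,1,-1)$ and a skew
matrix of even size $d+1$, so $\det\xi<0$ off a hypersurface. In that case $\xi$
has a real eigenvalue $r\neq0$. Eigenvectors for non-zero real eigenvalues are
null, so $\xi\in\Ad(K)\fq$. The eigenvalues of $\xi$ are then $r$, $-r$ and $2n$
non-zero imaginary numbers, which proves the claim. Since $\Ad(K)\fq$ is closed,
we also get $\fg=\Ad(K)\fq$.

The fibre of the map $K\times_M\fq\to\fg$, $[k,\xi]\mapsto\Ad(k)\xi$, over a
point is the set of null lines preserved by that point. So the map is two-to-one
almost everywhere. As $\fk/\fm\cong\fg/\fq$, its Jacobian at $[k,Y+U]$, for
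$Y\in\fl$ and $U\in\fn$, is a constant multiple of
$|\det\ad(Y+U)_{\fg/\fq}|=|\det\ad(Y)_{\fnb}|$. Hence every $\Ad(K)$-invariant
Schwartz function $\Phi$ on $\fg$ satisfies
\begin{equation}\label{area}
\int_\fg\Phi(\xi)\,d\xi=\mathrm{const}\cdot\int_\fl|\det\ad(Y)_{\fnb}|
\int_\fn\Phi(Y+U)\,dU\,dY .
\end{equation}

\emph{Step 2: passage to the Lie algebra.} Since $\fn$ is an abelian ideal of
$\fq$,
\[
\exp(Y+U)=\exp(Y)\exp(J_YU),\qquad J_Y=\int_0^1e^{-x\ad Y}\,dx .
\]
Let $\kappa(\xi)$ be a smooth function of the coefficients of the characteristic
polynomial of $\xi$, with $\kappa(0)=1$, which vanishes unless all eigenvalues of
$\xi$ have modulus less than $\varepsilon$. It is $\Ad(K)$-invariant, we have
$\kappa(Y+U)=\kappa(Y)$, and $\kappa(Y)\neq0$ forces $Y=O(\varepsilon)$. Take
$\varepsilon$ so small that, for these $Y$, the hypothesis applies to $y=\exp Y$
and $\|J_Y-\Id\|\leq\frac12$ on $\fn$.

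The function $\phi(\xi)=\kappa(\xi)f(\exp\xi)$ is smooth and $\Ad(K)$-invariant.
If $\phi(Y+U)\neq0$, then $Y$ and $J_YU$ are bounded, and so is $U$. Because
$\fg=\Ad(K)\fq$, the support of $\phi$ is compact. The substitution
$U\mapsto J_YU$ and the hypothesis give
\begin{equation}\label{zero}
\int_\fn\phi(Y+U)\,dU=0\qquad\text{for all }Y\in\fl .
\end{equation}

\emph{Step 3: Fourier transform.} The function
$\widehat\phi(\xi)=\int_\fg\phi(\xi')e^{-iB(\xi,\xi')}d\xi'$ is an
$\Ad(K)$-invariant Schwartz function. The orthogonal space of $\fn$ is
$\fl\oplus\fn$, so Fourier inversion along $\fn$ gives, for $Y\in\fl$,
\[
\int_\fn\widehat\phi(Y+U)\,dU=\mathrm{const}\cdot\int_\fl e^{-iB(Y,Y')}
\int_\fn\phi(Y'+U)\,dU\,dY'.
\]
This vanishes by \eqref{zero}. Then \eqref{area} shows that
$\int_\fg\widehat\phi=0$, that is, $f(e)=\phi(0)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Take $\varphi(r)=\psi(|r|)$. On the sections of $E_\tau\otimes E_\chi$, the
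operator $T_\tau\otimes\Id$ has the smooth kernel
$\sum_{\gamma\in\Gamma}F_\tau(g^{-1}\gamma g')\otimes\chi(\gamma)$, a locally
finite sum. We compute its trace in two ways, by Lemmas \ref{spec} and
\ref{wave}, and by integrating the kernel over the diagonal. Summing over $\tau$
with the weights $m_\tau(\sigma)$ and collecting conjugacy classes, we obtain
\begin{equation}\label{pre}
\sum_km(t_k)h(t_k)=\dim V_\chi\Vol(\Gamma\backslash G)f(e)
+\sum_{[\gamma]\neq e}\tr\chi(\gamma)
\int_{\Gamma_\gamma\backslash G}f(g^{-1}\gamma g)\,dg,
\end{equation}
where $\Gamma_\gamma$ is the centralizer of $\gamma$ in $\Gamma$. The left side
is that of the theorem. As $\varphi$ vanishes near $0$, Lemmas \ref{abel} and
\ref{huy} give $f(e)=0$.

For the term of $[\gamma]\neq e$, conjugate $\Gamma$ so that
$\gamma=m_\gamma a_\gamma$. Then $\Gamma_\gamma$ is generated by an element of
$Ma_{l_0}$, where $l_0=l(\gamma)/n_\Gamma(\gamma)$. The set of all $a_r\exp(U)k$
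with $0\leq r<l_0$ is a fundamental domain for it. Since
$\exp(-U)\gamma\exp(U)=\gamma\exp(U-\Ad(\gamma)^{-1}U)$, the integral equals
\[
l_0\int_\fn f(\exp(-U)\gamma\exp U)\,dU
=\frac{l_0}{\det(\Id-\Ad(\gamma)^{-1}_{\fn})}\int_\fn f(\gamma\exp U)\,dU .
\]
The determinant is positive, and by duality it equals
$\det(\Id-\Ad(\gamma)_{\fnb})$. By Lemma \ref{abel}, the last integral is
$e^{-nl(\gamma)}\psi(l(\gamma))\tr\sigma^+(m_\gamma)$.
\end{proof}

\section{Continuation of the zeta functions to the whole plane}

Put $\mu(z)=m(-z^2)$ for $z\neq0$, and $\mu(0)=2m(0)$. The left side of Theorem
\ref{T1} is then $\sum_z\mu(z)\int\psi(r)e^{zr}dr$. By Lemma \ref{spec}, the
support of $\mu$ is a discrete subset of a strip $|\Re z|\leq C$, and
\begin{equation}\label{count}
\sum_z|\mu(z)|(1+|z|)^{-2d}<\infty .
\end{equation}

\begin{prop}\label{div}
The function $Z(s;\sigma^+,\chi)$ extends meromorphically to $\C$, and its order
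at any $z\in\C$ is $\mu(z)$.
\end{prop}

\begin{proof}
Choose a smooth function $\eta$ on $[0,\infty)$ that vanishes near $0$ and equals
$1$ on $[l_{\min},\infty)$. Fix $s$ with $\Re s>\max(C,c_\chi)$, and apply
Theorem \ref{T1} to $\psi_j(r)=\eta(r)(1-\eta(r/j))e^{-sr}$. Integrating by parts
$2d$ times shows that $\int\psi_j(r)e^{zr}dr=O((1+|z|)^{-2d})$, uniformly in
$j\geq1$ and $|\Re z|\leq C$. By \eqref{count} and Lemma \ref{conv}, we may let
$j\to\infty$ on both sides. In view of \eqref{logZ}, this gives
\begin{equation}\label{pf}
\frac{Z'}{Z}(s;\sigma^+,\chi)=\sum_z\mu(z)\int_0^\infty\eta(r)e^{(z-s)r}dr
=\sum_z\mu(z)\,\frac{E(s-z)}{s-z},
\end{equation}
where $E(\zeta)=\int\eta'(r)e^{-\zeta r}dr$. Since $\eta'\in C_c^\infty$, the
function $E$ is entire and decays faster than any power in vertical strips.
Moreover, $E(0)=1$. By \eqref{count}, the last series converges normally on each
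compact subset of $\C$, once finitely many terms are omitted. So $Z'/Z$ is
meromorphic on $\C$, with simple poles and integer residues $\mu(z)$. Integrating
and exponentiating proves the proposition.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
The assertions about orders are Proposition \ref{div}. It remains to continue
$Z(s;\sigma,\chi)$ itself for every $\sigma$. Take $W$ as in Lemma \ref{top}.
Inserting the formula for $\tr W(\gamma)=\tr W(m_\gamma a_\gamma)$ in
\eqref{logZ}, we find, for large $\Re s$,
\begin{equation}\label{transl}
Z(s;\sigma,\chi)=\frac{Z(s+b;1,\chi\otimes W|_\Gamma)}
{\prod_jZ(s+k_j;\sigma_j,\chi)} .
\end{equation}
The numerator is meromorphic on $\C$, by Proposition \ref{div} for the trivial
representation of $M$ and the twist $\chi\otimes W|_\Gamma$. Suppose that all the
functions $Z(s;\sigma',\chi)$, $\sigma'\in\widehat M$, are meromorphic for
$\Re s>x$. Since $k_j\geq1$, formula \eqref{transl} shows that all of them are
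meromorphic for $\Re s>x-1$. By Lemma \ref{conv}, the induction starts at
$x=c_\chi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
Let $\Lambda^p$ be the representation of $M$ on $\Lambda^p\fnb_\C$. Then
\[
\det\big(\Id-\Ad(m_\gamma a_\gamma)_{\fnb}\big)
=\sum_{p=0}^{2n}(-1)^pe^{-pl(\gamma)}\tr\Lambda^p(m_\gamma).
\]
Comparing \eqref{logZ} with \eqref{logR} gives the familiar product formula
(cf.\ \cite{Fr,BO2})
\[
R(s;\sigma,\chi)=\prod_{p=0}^{2n}Z(s+p-n;\sigma\otimes\Lambda^p,\chi)^{(-1)^p}.
\]
Decompose each $\sigma\otimes\Lambda^p$ into irreducibles and apply Theorem
\ref{T2}.
\end{proof}

This completes the proof of the main theorems. We close with two complements.

\begin{rem}
Lemma \ref{huy} is needed only to locate the singularities. Indeed, take
$\sigma=1$. The identity term in \eqref{pre} depends on the twist only through
its dimension, so it cancels between $\chi\otimes W|_\Gamma$ and $\dim W$ copies
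of $\chi$. The proof of Proposition \ref{div} then shows that
$Z(s;1,\chi\otimes W|_\Gamma)/Z(s;1,\chi)^{\dim W}$ is meromorphic. As $b\geq1$,
this is enough for the induction based on \eqref{transl}. Thus the continuation
of all the functions $Z$ and $R$ follows from the scalar wave equation alone.
\end{rem}

Finally, let $w\sigma\neq\sigma$, that is, $\nu_n\neq0$. We separate the two
factors of $Z(s;\sigma^+,\chi)$; compare \cite[Theorem 1.5]{Sp2}.
Harish-Chandra's isomorphism \cite[Chapter V]{Kn} identifies the centre of
$U(\fg_\C)$ with the Weyl invariant polynomials on a Cartan subalgebra. Let $D$
be the central element, of order $n+1$, given by the invariant
$x_0x_1\cdots x_n$. It acts on the plane wave \eqref{plane} by
$i\lambda\,p(\sigma')$, where $p(\sigma')$ is a fixed non-zero multiple of
$\prod_j(\nu'_j+n-j)$ and $\nu'$ is the highest weight of $\sigma'$. Rescale $D$
so that $p(\sigma)=1$. Then $p(w\sigma)=-1$. Put
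\[
q(t)=\sum_\tau m_\tau(\sigma)\tr(D|_{V_\tau(t)}).
\]

\begin{prop}\label{sep}
If $w\sigma\neq\sigma$, the order of $Z(s;\sigma,\chi)$ is
$\frac12\big(m(-z^2)+q(-z^2)/z\big)$ at $z\neq0$, and $m(0)$ at $0$. In
particular, all its zeros and poles are among the points $\pm i\sqrt{t_k}$.
\end{prop}

\begin{proof}
Repeat Section 5 with $T_\tau D$ in place of $T_\tau$, and with
$\varphi(r)=\int_{|r|}^\infty\psi$. The right side in Lemma \ref{abel} becomes
$-\varphi'(r)(\tr\sigma(m)-\tr w\sigma(m))$. It vanishes near $r=0$, so Lemma
\ref{huy} still applies, and we get
\[
\sum_{z\neq0}\frac{q(-z^2)}{z}\int\psi(r)e^{zr}dr+2q(0)\int r\psi(r)\,dr
=\sum_{[\gamma]\neq e}\frac{l(\gamma)}{n_\Gamma(\gamma)}
\big(L(\gamma;\sigma)-L(\gamma;w\sigma)\big)\psi(l(\gamma)).
\]
The numbers $q(t_k)$ grow at most polynomially, by Lemma \ref{spec} and because
$D(P_{\tau,\chi}+C')^{-n-1}$ is bounded. Arguing as for \eqref{pf}, we find that
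the logarithmic derivative of $Z(s;\sigma,\chi)/Z(s;w\sigma,\chi)$ equals
\[
\sum_{z\neq0}\frac{q(-z^2)}{z}\,\frac{E(s-z)}{s-z}
-2q(0)\frac{d}{ds}\Big(\frac{E(s)}{s}\Big).
\]
Its residue is $q(-z^2)/z$ at $z\neq0$, and zero at $0$. Add the residues of
\eqref{pf} and divide by two.
\end{proof}

\end{document}
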